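\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{\bf TWO-SIDED BASES OF LINEAR SIZE FOR SUBFACTORS OF II$_1$ FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of growth of the smallest two-sided Pimsner--Popa basis of an extremal inclusion $N\subset M$ of II$_1$ factors. If $[M:N]=d$, then every basis has at least $d$ elements, and we construct a two-sided one with fewer than $30d$ elements, all self-adjoint. For the depth 2 inclusions given by weak Kac algebras, we show that the lower bound is attained by the powers of a single unitary. This answers Popa's question on unitary orthonormal bases for that class.
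\end{abstract}

\section{Introduction}

Let $N\subset M$ be an inclusion of II$_1$ factors of finite index $d$, with trace-preserving conditional expectation $E:M\to N$. Pimsner and Popa \cite{PP} showed that $M$ has a finite basis as a right $N$-module. Jones asked whether, for an extremal inclusion, one finite family $(x_j)$ can serve on both sides:
$$
x=\sum_j x_jE(x_j^*x)=\sum_j E(xx_j^*)x_j,\qquad x\in M.
$$
After partial results in \cite{BG1}, \cite{BG2}, this was recently proved by Bakshi and Bhat \cite{BB2}.

Their theorem leaves open the size of such a basis. At least $d$ elements are needed. For the subfactor of a subgroup, $d$ elements suffice, because left and right cosets have a common transversal. The general construction in \cite{BB2} uses relative Dixmier averaging, each step of which multiplies the number of elements. As its authors point out, the resulting estimate (\cite{BB2}, Remark 4.11) does not decide whether $d$ elements suffice when $d$ is an integer. A closely related problem of Popa (\cite{P3}, 3.5) asks whether every irreducible subfactor of integer index has an orthonormal basis of unitaries. Such bases are known for regular inclusions \cite{BG2}, \cite{CKP}, for depth 2 inclusions with simple relative commutant \cite{BGu}, and for a class of depth 2 inclusions with abelian relative commutant \cite{BB1}.

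Here we solve the size problem up to an absolute constant: \emph{every extremal inclusion of index $d$ has a two-sided basis with fewer than $30d$ elements}. No assumption is made on the depth, on the factors, or on the value of $d$. The proof does not use the existence theorem of \cite{BB2}, so it also gives a new answer to Jones's question. We then obtain the exact value $d$ for the depth 2 inclusions associated with weak Kac algebras, with no restriction on the algebra $N'\cap M$. For these there is a unitary $u\in M$ such that $1,u,\dots,u^{d-1}$ is an orthonormal basis on both sides.

We do not prove that $d$ elements suffice for every extremal inclusion of integer index, and we do not settle Popa's problem in general.

Section 2 fixes notation and collects the properties of the left and right reconstruction operators of a family.

In Section 3 we prove a norm estimate for a Fourier matrix twisted by powers of one free Haar unitary. It takes the place of Dixmier averaging.

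In Section 4 this estimate is used to construct a family with a prescribed right reconstruction operator and a left one of norm at most $1$. Along a sequence of corners of geometrically decreasing trace, each such family compensates exactly for the contribution of the previous one. All the families can then be added term by term, so that the number of elements does not grow. This gives the linear bound (Theorem \ref{main} and Corollary \ref{thirty}).

Section 5 treats weak Kac algebras (Theorem \ref{kac}). It also shows that every finite depth inclusion of integer index acquires a unitary basis after a finite index extension.

\section{Preliminaries}

Our references for subfactors are \cite{PP}, \cite{P0} and \cite{Bi}. We write $\tau$ for normalized traces and $E_P$ for the trace-preserving conditional expectation onto a subalgebra $P$.

Let $M_1=\langle M,e\rangle$ be the basic construction of $N\subset M$, acting on $L^2(M)$. The vector corresponding to $x\in M$ is denoted by $\hat x$, and $J\hat x=\widehat{x^*}$. Put $\Tr=d\tau$ on $M_1$. The Jones projection $e$ commutes with $N$, and
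$$
exe=E(x)e,\qquad E_M(e)=d^{-1},\qquad M_1e=Me,\qquad
\Tr(Txex^*)=\langle T\hat x,\hat x\rangle
$$
for $x\in M$ and $T\in M_1$. The map $x\mapsto xe$ is injective on $M$.

The algebra $Q=N'\cap M_1$ is finite dimensional and has the anti-automorphism $T\mapsto \overline T=JT^*J$. The inclusion is \emph{extremal} if and only if
\begin{equation}\label{extremal}
\Tr(\overline T)=\Tr(T),\qquad T\in Q
\end{equation}
(see \cite{P0} or \cite{BB2}, Section 2). Irreducible inclusions and finite depth inclusions are extremal. We assume extremality throughout. Since $N$ is a factor, for $f\in Q$ and $p\in N$ we have
$$
E_N(f)=\tau(f)1,\qquad E_Q(fp)=\tau(p)f,\qquad \Tr(fp)=\Tr(f)\tau(p).
$$

Following \cite{BB2}, we attach to a finite family $Y=(y_j)$ in $M$ the operators
$$
R(Y)=\sum_j y_jey_j^*,\qquad L(Y)=\sum_j y_j^*ey_j=R(Y^*).
$$
Thus $Y$ is a two-sided basis if and only if $R(Y)=L(Y)=1$. More generally, let $f\in Q$ be a projection. We call $Y$ a \emph{two-sided basis for $f$} if $R(Y)=f$ and $L(Y)=\overline f$. In that case both reconstruction formulas of the Introduction hold for all $x\in M$ with $\hat x$ in the $N$--$N$ bimodule $fL^2(M)$.

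Such a family has at least $\Tr(f)$ elements. Indeed, $\|E(y_j^*y_j)\|=\|y_jey_j^*\|\le1$, so each $y_jey_j^*$ has $\Tr$ at most $1$.

Parts (i) and (ii) of the next lemma appear in \cite{BB2}, Section 2.

\begin{lemma}\label{RL}
Let $Y=(y_j)$ be a finite family in $M$.
\begin{enumerate}
\item[(i)] $E_Q(L(Y))=\overline{E_Q(R(Y))}$.
\item[(ii)] If $f\in Q$ is a projection and $R(Y)\in fM_1f$, then $L(Y)\in\overline fM_1\overline f$.
\item[(iii)] $\sum_jE(y_jy_j^*)=d\,E_N(R(Y))$.
\item[(iv)] $\|L(Y)\|$ equals the norm of the matrix $[E(y_jy_l^*)]_{j,l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $T\in Q$,
$$
\Tr(\overline T L(Y))=\sum_j\langle JT^*\hat y_j,J\hat y_j\rangle
=\sum_j\langle T\hat y_j,\hat y_j\rangle=\Tr(T E_Q(R(Y))).
$$
By (\ref{extremal}), the last expression equals $\Tr\big(\overline T\;\overline{E_Q(R(Y))}\big)$.

(ii) We have $(1-f)y_je=0$. Hence $f\hat y_j=\hat y_j$ and $\overline f J\hat y_j=J\hat y_j$. Since $\overline f$ commutes with the right action of $N$, this gives $\overline fy_j^*e=y_j^*e$.

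(iii) This follows from $E_M(yey^*)=d^{-1}yy^*$.

(iv) If $C$ is the column with entries $ey_j$, then $C^*C=L(Y)$ and $CC^*=[E(y_jy_l^*)e]_{j,l}$.
\end{proof}

\begin{lemma}\label{frame}
Let $f\in Q$ and $p,q\in N$ be projections, and let $k$ be a positive integer with $k\tau(q)\ge\Tr(f)\tau(p)$. If $B\in M_1$ and $0\le B\le fp$, then there is a family $Z=(z_1,\dots,z_k)$ in $pMq$ with $R(Z)=B$.
\end{lemma}

\begin{proof}
Since $M_1$ is a II$_1$ factor and $\Tr(fp)\le k\Tr(qe)$, we can write $fp=\sum_{i=1}^k a_ia_i^*$ with partial isometries $a_i\in M_1qe$. Define $z_i\in M$ by $z_ie=B^{1/2}a_i$. Then $pz_iqe=z_ie$, so $z_i\in pMq$. Moreover $R(Z)=B^{1/2}fpB^{1/2}=B$.
\end{proof}

We shall use the following case of Popa's free independence theorem (\cite{P1}; \cite{P2}, Theorem 0.1). Here $\omega$ is a free ultrafilter on $\mathbb N$.

\begin{theorem}[Popa]\label{popa}
Let $P\subset S$ be a finite index inclusion of II$_1$ factors and put $Q_0=P'\cap S$. Let $S_0\subset S$ be a von Neumann subalgebra with separable predual which contains $Q_0$, and put $S_0^\circ=S_0\cap\ker E_{Q_0}$. Then there is a unitary $v\in P^\omega$ such that
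\begin{equation}\label{word}
\tau(x_0v^{m_1}x_1\cdots v^{m_r}x_r)=0
\end{equation}
whenever $r\ge1$, the integers $m_i$ are non-zero, $x_1,\dots,x_{r-1}\in S_0^\circ$, and $x_0,x_r\in S_0^\circ\cup Q_0$.
\end{theorem}

\section{Averaging by a twisted Fourier matrix}

In this section $P\subset S$ is any finite index inclusion of II$_1$ factors, $Q_0=P'\cap S$, and $G=[G_{il}]\in M_k(S)$ is a positive matrix. Let $\zeta$ be a primitive $k$-th root of unity. For a unitary $v$ in $P$ or in $P^\omega$, put
$$
w_{ij}=k^{-1/2}\zeta^{ij}v^{\,i+kj}\quad(1\le i,j\le k),\qquad
\Phi_v(G)=\sum_{i,j,l}w_{ij}^*G_{il}w_{lj}.
$$
The $k^2$ exponents $i+kj$ are distinct. The $w_{ij}$ commute with $Q_0$, and
\begin{equation}\label{fourier}
\sum_jw_{ij}w_{lj}^*=\sum_jw_{ij}^*w_{lj}=\delta_{il}1.
\end{equation}
Set
$$
\beta(G)=\Big\|\sum_iE_{Q_0}(G_{ii})\Big\|^{1/2}+\big(\|G\|/k\big)^{1/2}.
$$

The next proof splits reduced words according to their first letter, as is customary in free norm estimates going back to \cite{H}.

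\begin{lemma}\label{free}
There is a unitary $v\in P^\omega$ with $\|\Phi_v(G)\|\le\beta(G)^2$.
\end{lemma}

\begin{proof}
Let $S_0$ be generated by $Q_0$ and the $G_{il}$, and take $v$ from Theorem \ref{popa}. The von Neumann algebra generated by $S_0$ and $v$ acts faithfully on its $L^2$-space $K$. Since $Q_0$ commutes with $v$, this space is spanned by $Q_0$, $S_0^\circ$ and the words appearing in (\ref{word}).

Let $K_1$ be the closed span of the words with $x_0=1$. It is invariant under $Q_0$. Let $K_0$ be the closed span of $Q_0$, $S_0^\circ$ and the words with $x_0\in S_0^\circ$. By (\ref{word}), $K=K_0\oplus K_1$. Furthermore,
$$
S_0^\circ K_1\subset K_0,\qquad v^mK_0\subset K_1\quad(m\ne0).
$$
So the projection $\Pi$ onto $K_1$ has the following two properties:
\begin{enumerate}
\item[(a)] $\Pi$ commutes with $Q_0$, and $\Pi x\Pi=E_{Q_0}(x)\Pi$ for all $x\in S_0$;
\item[(b)] the projections $v^{-m}(1-\Pi)v^m$, $m\in\mathbb Z$, are mutually orthogonal.
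\end{enumerate}

Let $\xi\in K$ be a unit vector and put $\xi_j=(w_{ij}\xi)_i\in K^k$. Then
$$
\langle\Phi_v(G)\xi,\xi\rangle=\sum_j\|G^{1/2}\xi_j\|^2 .
$$
Let $\Pi$ act diagonally on $K^k$. The positive matrix $G'=[E_{Q_0}(G_{il})]$ commutes with $\Pi$, and (a) gives $\Pi G\Pi=G'\Pi\le G'$. Using (\ref{fourier}), we get
$$
\sum_j\|G^{1/2}\Pi\xi_j\|^2\le\sum_j\langle G'\xi_j,\xi_j\rangle
=\Big\langle\sum_iE_{Q_0}(G_{ii})\xi,\xi\Big\rangle .
$$
On the other hand, (b) gives
$$
\sum_j\|G^{1/2}(1-\Pi)\xi_j\|^2
\le\frac{\|G\|}{k}\sum_{i,j}\|(1-\Pi)v^{\,i+kj}\xi\|^2\le\frac{\|G\|}{k}.
$$
The triangle inequality in $K^{k^2}$ completes the proof.
\end{proof}

When we return from $P^\omega$ to $P$, the estimate survives outside a small projection. We remove that projection as in Popa's paving arguments \cite{P4}.

\begin{proposition}\label{cut}
Let $\lambda>\beta(G)^2$ and $\eps>0$. There are a unitary $v\in P$ and a projection $s\in P$ such that $\tau(s)<\eps$ and
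$$
\|(1-s)\Phi_v(G)(1-s)\|\le\lambda .
$$
\end{proposition}

\begin{proof}
Represent the unitary of Lemma \ref{free} by a sequence of unitaries $v_n\in P$. Let $g_n\in S$ be the spectral projection of $\Phi_{v_n}(G)$ for $(\lambda,\infty)$. Apply a non-negative continuous function equal to $0$ on $[0,\beta(G)^2]$ and to $1$ on $[\lambda,\infty)$. This shows that $\lim_\omega\tau(g_n)=0$.

Let $s_n\in P$ be the support of $E_P(g_n)$. Since $E_P$ is faithful, $g_n\le s_n$. Therefore $\|(1-s_n)\Phi_{v_n}(G)(1-s_n)\|\le\lambda$.

In the basic construction $\langle S,e_P\rangle$, the support of $e_Pg_ne_P=E_P(g_n)e_P$ is $s_ne_P$. This projection is equivalent to a subprojection of $g_n$. Hence $\tau(s_n)\le[S:P]\,\tau(g_n)$, which is less than $\eps$ for a suitable $n$.
\end{proof}

\section{Construction of a two-sided basis (the general case)}

We return to the extremal inclusion $N\subset M$. Fix a non-zero projection $f\in Q$ and put
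$$
k=\lceil15\Tr(f)\rceil .
$$
Since $120<121$, we have
$$
\Big(\frac1{\sqrt2}+\frac1{\sqrt{15}}\Big)^2=\frac{17+\sqrt{120}}{30}<\frac{14}{15}.
$$
So we can fix $\mu>1/2$ such that
\begin{equation}\label{mu}
\Big(\sqrt\mu+\frac1{\sqrt{15}}\Big)^2<\frac{14}{15}.
\end{equation}

\begin{proposition}\label{step}
Let $p,q\in N$ be non-zero projections with $\tau(p)\le2\tau(q)$. Let $B\in M_1$ satisfy
$$
0\le B\le fp,\qquad E_Q(B)=rf,
$$
where $0\le r<\mu\tau(q)$. Then there is a family $Y=(y_1,\dots,y_k)$ in $pMq$ such that
$$
R(Y)=B,\qquad L(Y)\le\overline fq,\qquad E_Q(L(Y))=r\overline f .
$$
\end{proposition}

\begin{proof}
Choose a projection $q_0\le q$ in $N$ with $\tau(q)/2\le\tau(q_0)<\tau(q)$ and $r<\mu\tau(q_0)$. As $\tau(p)\le4\tau(q_0)$, Lemma \ref{frame} provides $Z=(z_1,\dots,z_k)$ in $pMq_0$ with $R(Z)=B$.

We apply Section 3 to
$$
P=q_0Nq_0\subset S=q_0M_1q_0,\qquad G=[z_i^*ez_l]_{i,l}.
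$$
Here $Q_0=Qq_0$, and $E_{Q_0}(T)=\tau(q_0)^{-1}E_Q(T)q_0$ for $T\in S$. Since $\sum_iG_{ii}=L(Z)$, Lemma \ref{RL}(i) gives
$$
\Big\|\sum_iE_{Q_0}(G_{ii})\Big\|=\frac r{\tau(q_0)}<\mu .
$$
Next, $G=C^*C$ for the row $C=(ez_1,\dots,ez_k)$. By Lemma \ref{RL}(iii),
$$
\|G\|=\Big\|\sum_iE(z_iz_i^*)\Big\|=d\,\|E_N(B)\|\le d\,\tau(f)=\Tr(f)\le\frac k{15}.
$$
Together with (\ref{mu}), this shows that $\beta(G)^2<14/15$.

By Proposition \ref{cut}, there are a unitary $v\in P$ and a projection $s\le q_0$ in $N$ such that
$$
k^2\tau(s)\le\tau(q-q_0),\qquad
\|(q_0-s)\Phi_v(G)(q_0-s)\|\le\frac{14}{15}.
$$
Put $x_j=\sum_iz_iw_{ij}\in pMq_0$ and $X=(x_j)$. The $w_{ij}$ commute with $e$, so (\ref{fourier}) gives $R(X)=B$. Also $L(X)=\Phi_v(G)$.

We now remove the parts $x_is$ from $X$ and distribute them evenly over all $k$ elements, using the room left under $q-q_0$. Choose $k^2$ partial isometries $t_{ij}\in N$ with $t_{ij}t_{ij}^*=s$, whose initial projections $t_{ij}^*t_{ij}$ are mutually orthogonal and lie under $q-q_0$. Define
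$$
y_j=x_j(q_0-s)+k^{-1/2}\sum_ix_it_{ij}\ \in\ pMq .
$$
By the orthogonality of the right supports,
$$
R(Y)=\sum_jx_j(q_0-s)ex_j^*+\frac1k\sum_{i,j}x_isex_i^*=R(X)=B,
$$
and
$$
E(y_jy_l^*)=E\big(x_j(q_0-s)x_l^*\big)+\frac{\delta_{jl}}k\sum_iE(x_isx_i^*).
$$
By Lemma \ref{RL}(iv), the first terms form a matrix of norm $\|(q_0-s)L(X)(q_0-s)\|\le14/15$. By Lemma \ref{RL}(iii), the second terms form a matrix of norm at most $d\|E_N(B)\|/k\le1/15$. Hence $\|L(Y)\|\le1$.

The support of $L(Y)$ lies under $q$, and also under $\overline f$ by Lemma \ref{RL}(ii). Therefore $L(Y)\le\overline fq$. The last assertion is Lemma \ref{RL}(i).
\end{proof}

Moving an error into successively smaller corners is a familiar device in the theory of commutators \cite{FH}. A version of it, credited there to Huang, is used in \cite{BB2} to correct a small error. Below it builds the whole basis.

\begin{theorem}\label{main}
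Let $N\subset M$ be an extremal inclusion of II$_1$ factors of finite index, and let $f\in N'\cap M_1$ be a non-zero projection. Then there is a two-sided basis for $f$ with at most $2\lceil15\Tr(f)\rceil$ elements. If $f=\overline f$, its elements can be taken self-adjoint.
\end{theorem}

\begin{proof}
Choose $\theta\in(1/2,1)$ with $(1+\theta)^{-1}<\mu$, and put $r_n=\frac12(1-\theta)\theta^n$ for $n\ge0$. Since $2\sum_nr_n=1$, there is a partition of unity $(p_n)_{n\ge0}$ in $N$ with
$$
\tau(p_0)=r_0,\qquad\tau(p_{n+1})=r_n+r_{n+1}.
$$
For all $n\ge0$ we then have $\tau(p_n)\le2\tau(p_{n+1})$ and $r_n<\mu\tau(p_{n+1})$.

We construct by induction operators $B_n,B_n'\in M_1$ such that
\begin{equation}\label{ind}
0\le B_n\le fp_n,\quad E_Q(B_n)=r_nf,\qquad
0\le B_n'\le\overline fp_n,\quad E_Q(B_n')=r_n\overline f .
\end{equation}
Start with $B_0=fp_0$ and $B_0'=\overline fp_0$. Suppose (\ref{ind}) holds for $n$. Apply Proposition \ref{step} to $f$ and to $\overline f$; by (\ref{extremal}) the integer $k$ is the same for both. We obtain $k$-element families $Y_n=(y_{n,j})_j$ and $Z_n=(z_{n,j})_j$ in $p_nMp_{n+1}$ with
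$$
R(Y_n)=B_n,\quad L(Y_n)\le\overline fp_{n+1},\qquad
R(Z_n)=B_n',\quad L(Z_n)\le fp_{n+1}.
$$
Put
$$
B_{n+1}=fp_{n+1}-L(Z_n),\qquad B_{n+1}'=\overline fp_{n+1}-L(Y_n).
$$
Since $\tau(p_{n+1})-r_n=r_{n+1}$, these satisfy (\ref{ind}) for $n+1$.

We have $y_{n,j}y_{n,j}^*\le d\,E_M(B_n)\le d$. For fixed $j$, the elements $y_{n,j}$ have mutually orthogonal left supports and mutually orthogonal right supports. Hence $y_j=\sum_ny_{n,j}$ converges in the strong$^*$ topology to an element of $M$. So does $z_j=\sum_nz_{n,j}$. Put $Y=(y_j)$ and $Z=(z_j)$.

Since $e$ commutes with the $p_n$, all cross terms vanish:
$$
R(Y)=\sum_nR(Y_n),\qquad L(Y)=\sum_nL(Y_n),
$$
and likewise for $Z$. Consequently
$$
R(Y)+L(Z)=B_0+\sum_{n\ge0}\big(B_{n+1}+L(Z_n)\big)=\sum_{n\ge0}fp_n=f .
$$
In the same way $L(Y)+R(Z)=\overline f$. Thus $(y_1,\dots,y_k,z_1^*,\dots,z_k^*)$ is a two-sided basis for $f$.

If $f=\overline f$, take $Z_n=Y_n$ at every step, so that $R(Y)+L(Y)=f$. As in \cite{BB2}, pass to the $2k$ self-adjoint elements $(y_j+y_j^*)/\sqrt2$ and $(y_j-y_j^*)/(i\sqrt2)$. For this family both $R$ and $L$ equal $R(Y)+L(Y)$.
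\end{proof}

\begin{corollary}\label{thirty}
Every extremal inclusion of II$_1$ factors of finite index $d$ has a two-sided basis which contains $1$, consists of self-adjoint elements, and has fewer than $30d$ elements.
\end{corollary}

\begin{proof}
We may assume $d>1$. Apply Theorem \ref{main} to $f=1-e=\overline f$ and adjoin the element $1$. The number of elements is at most $1+2\lceil15(d-1)\rceil<30d$.
\end{proof}

\begin{remark}
The bound cannot be improved except for the constant, because every basis has at least $d$ elements. Extremality cannot be dropped, because it is necessary for the existence of any two-sided basis (\cite{BB2}, Theorem 1.1).
\end{remark}

\section{Bases of minimal size (the case of a weak Kac algebra)}

Let $N\subset M$ have finite index $d$ and depth 2, with Jones tower $N\subset M\subset M_1\subset M_2$. Write
$$
N'\cap M=\bigoplus_{a\in\mathcal A}M_{k_a}(\C),
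$$
and let $\tau_a$ be the trace of a minimal projection in the $a$-th summand. We say that the inclusion is \emph{of Kac type} if $k_a/\tau_a$ does not depend on $a$. Equivalently, the restriction of $\tau$ to $N'\cap M$, or to the anti-isomorphic algebra $M'\cap M_1$, has scalar Watatani index. Nikshych and Vainerman (\cite{NV}, Section 4) proved that this is exactly the condition under which the duality between $N'\cap M_1$ and $M'\cap M_2$ makes them weak Kac algebras, and that it forces $d$ to be an integer.

Call the \emph{regular trace} of $C=\bigoplus_xM_{c_x}(\C)$ the tracial state whose value on a minimal projection of $M_{c_x}(\C)$ is $c_x/\dim C$. We need two known facts.

\begin{lemma}[\cite{CKP}, Theorem 2.1]\label{ckp}
A finite dimensional $C^*$-algebra has a linear basis of unitaries which is orthonormal for its regular trace.
\end{lemma}

The second is the Fourier transform of a unitary basis (see \cite{CS}, \cite{BB1}).

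\begin{lemma}\label{cyclic}
Let $S\subset S_1$ be tracial von Neumann algebras, and let $e'\in S_1$ be a projection with $E_S(e')=1/m$. Suppose that $u_1,\dots,u_m\in S$ are unitaries with $e'u_i^*u_je'=0$ for $i\ne j$. Then there is a unitary $U\in S_1$ such that $U^m=1$ and $E_S(U^l)=0$ for $0<l<m$.
\end{lemma}

\begin{proof}
The projections $g_j=u_je'u_j^*$ are mutually orthogonal and have expectation $1/m$, so their sum is $1$. Take $U=\sum_je^{2\pi ij/m}g_j$.
\end{proof}

The following proposition shows that in the Kac type case a full matrix algebra lies between the first two relative commutants.

\begin{proposition}\label{split}
Suppose that $N\subset M$ is of Kac type, and put $D=\dim(N'\cap M)$. There are a finite dimensional $C^*$-algebra $C$ and an isomorphism
$$
N'\cap M_1\cong M_D(\C)\otimes C
$$
with the following properties:
\begin{enumerate}
\item[(i)] $N'\cap M$ is mapped into $M_D(\C)\otimes1$ by its left regular representation;
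\item[(ii)] $\tau$ is the product of the normalized trace of $M_D(\C)$ and the regular trace of $C$;
\item[(iii)] $d=D\dim C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the bimodule description of the relative commutants \cite{Bi}. Let $\iota={}_NL^2(M)_M$. Write relative tensor products as products, $|x|$ for the statistical dimension of $x$, and $[y:x]$ for the multiplicity of an irreducible $x$ in $y$.

Then $N'\cap M=\End(\iota)$ and $N'\cap M_1=\End(\iota\bar\iota)$. We identify $\mathcal A$ with the set of irreducible summands of $\iota$, so that $k_a=[\iota:a]$ and $\tau_a=|a|/\sqrt d$. The hypothesis says that $k_a=c|a|$ for a constant $c$. Let $\mathcal X$ be the set of irreducible summands of $\iota\bar\iota$. A minimal projection in the block $x\in\mathcal X$ of $N'\cap M_1$ has trace $|x|/d$.

Let $x\in\mathcal X$ and $a\in\mathcal A$. By the depth 2 condition, all irreducible summands of $\bar xa\subset\iota\bar\iota\iota$ belong to $\mathcal A$. Hence
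\begin{equation}\label{eigen}
\sum_{b\in\mathcal A}[\bar xa:b]\,|b|=|x|\,|a| .
\end{equation}
By Frobenius reciprocity, the inclusion matrix of $N'\cap M\subset N'\cap M_1$ has entries
$$
[a\bar\iota:x]=\dim\Hom(\iota,\bar xa)=\sum_{b\in\mathcal A}k_b[\bar xa:b]=c\,|x|\,|a|=k_a|x| .
$$
In particular $|x|$ is rational. By (\ref{eigen}) it is an eigenvalue of an integer matrix, so it is an integer.

Put $C=\bigoplus_{x\in\mathcal X}M_{|x|}(\C)$. The embedding of $N'\cap M$ into $M_D(\C)\otimes C$ described in (i) also has inclusion matrix $(k_a|x|)$. A unital embedding of a given finite dimensional $C^*$-algebra is determined up to isomorphism by this matrix, which proves (i).

The traces of minimal projections are proportional to $|x|$, which gives (ii). Finally, $1=\tau(1)=\sum_xD|x|\cdot|x|/d$, which gives (iii).
\end{proof}

\begin{theorem}\label{kac}
Let $N\subset M$ be a depth 2 inclusion of II$_1$ factors of Kac type and of index $d$. Then there is a unitary $u\in M$ such that $u^d=1$ and $1,u,\dots,u^{d-1}$ is a basis of $M$ over $N$ which is orthonormal on both sides.
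\end{theorem}

\begin{proof}
Put $S=N'\cap M$, and use the identification of Proposition \ref{split}. The normalized trace $\tr$ of $M_D(\C)=B(L^2(S))$ restricts to the regular trace of $S$. If $e'$ is the projection onto $\C\hat1$, then $\tr(e'x)=\tr(x)/D$ for $x\in S$. Thus $E_S(e')=1/D$.

By Lemmas \ref{ckp} and \ref{cyclic}, there is a unitary $U\in M_D(\C)$ whose $D$ powers are orthonormal over $S$. Let $(c_i)$ be an orthonormal unitary basis of $C$. Then the $D\dim C=d$ unitaries $U^l\otimes c_i\in N'\cap M_1$ are orthonormal over $S$.

On $N'\cap M_1$ the expectation $E_M$ coincides with $E_S$, so these unitaries are orthonormal over $M$. Apply Lemma \ref{cyclic} to $M_1\subset M_2$, with $e'$ the Jones projection of $M\subset M_1$. We obtain a unitary $V\in M_2$ with $V^d=1$ and $E_{M_1}(V^l)=0$ for $0<l<d$.

Now choose two successive downward basic constructions $N_2\subset N_1\subset N\subset M$. The inclusion $N_2\subset N_1$ has the same standard invariant as $N\subset M$, so it is of depth 2 and of Kac type. The preceding argument, applied to it, gives a unitary $u\in M$ with $u^d=1$ and $E(u^l)=0$ for $0<l<d$.

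The $d$ projections $u^leu^{-l}$ are mutually orthogonal and have trace $1/d$, so their sum is $1$. The family $(u^l)$ is closed under taking adjoints. Hence it is an orthonormal basis on both sides.
\end{proof}

\begin{corollary}
A finite index, finite depth inclusion $N\subset M$ of II$_1$ factors has integer index if and only if there is a II$_1$ factor $P\supset M$, of finite index, which has an orthonormal basis of unitaries over $N$ and one over $M$.
\end{corollary}

\begin{proof}
If $P$ exists, then $[M:N]=[P:N]/[P:M]$ is rational. It is an algebraic integer by finite depth, hence an integer.

Conversely, suppose that $d$ is an integer. Let $\mathcal Y$ be the finite set of irreducible summands of the powers of $\bar\iota\iota$. The vector $(|y|)_{y\in\mathcal Y}$ is the Perron--Frobenius eigenvector of the integer matrix of multiplication by $\bar\iota\iota$. Its eigenvalue is $d$, and its entry at the trivial bimodule is $1$. So its entries are rational. They are also algebraic integers, hence integers.

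Put $\sigma=\bigoplus_{y\in\mathcal Y}y^{\oplus|y|}$, and let $P$ be the commutant of the right action of $M$ on $\sigma$. Up to the Morita equivalence between $P$ and $M$, the bimodules of the inclusions $M\subset P$ and $N\subset P$ are $\sigma$ and $\iota\sigma$.

Every irreducible summand $a$ of any $\iota(\bar\iota\iota)^n$ occurs in $\iota\sigma$ with multiplicity
$$
\sum_y|y|\,[\iota y:a]=\sum_y|y|\,[\bar\iota a:y]=|\iota|\,|a| .
$$
Thus each of $\sigma$ and $\iota\sigma$ contains all the irreducible bimodules of its parity, with multiplicities proportional to their dimensions. Both inclusions are therefore of depth 2 and of Kac type, and Theorem \ref{kac} applies.
\end{proof}

\begin{remark}
A depth 2 inclusion with simple relative commutant is of Kac type, so Theorem \ref{kac} contains the existence theorem of \cite{BGu}. The integer index inclusions of depth 2 with non-scalar Watatani index are not covered by Theorem \ref{kac}. For them, as for general extremal inclusions, we have only the bound of Corollary \ref{thirty}.
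\end{remark}

\end{document}
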